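\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\W{\mathcal{W}}
\def\eps{\varepsilon}

\begin{document}

\title{An elementary approach to curvature flow\\ in heterogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A planar graph moving by curvature, with a rapidly oscillating forcing term which depends only on the horizontal variable, feels in the limit only the average of the forcing. This was proved by Cesaroni, Novaga and Valdinoci, together with the well-posedness of the evolution for forcing terms in $L^\infty$. We give a short proof of their result, based on the contraction principle, on $L^2$ estimates for the difference of two solutions, and on Taylor's formula. The forcing term is never regularized, and no analysis of singularities is needed. The argument provides an explicit existence time and a rate of convergence. We also give a direct proof of their lower bound on the existence time of an embedded curve.
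\end{abstract}

\section{Introduction}\label{secintro}

This paper deals with planar curves which move according to the law
\begin{equation}\label{eqlaw}
v=(\kappa+g)\nu .
\end{equation}
Here $v$, $\kappa$ and $\nu$ stand for the normal velocity vector, the curvature and the unit normal, and the bounded function $g$ describes the medium. If the curve is the graph of a function $u$ and the medium is layered, that is $g=g(x)$, the law takes the form
\begin{equation}\label{eqgraph}
u_t=\frac{u_{xx}}{1+u_x^2}+g(x)\sqrt{1+u_x^2}\,.
\end{equation}

The associated homogenization problem consists in replacing $g(x)$ with $g(x/\eps)$, where $g$ is periodic, and letting $\eps\to0$. It was solved by Cesaroni, Novaga and Valdinoci \cite[Theorems 3--5]{CNV}. For $g\in L^\infty$ and an initial datum in $W^{2,\infty}$, they show that there is a unique solution up to a time which depends on $g$ only through $\|g\|_\infty$, and that in the limit $g$ is replaced by its mean value. The long-time behaviour in layered media is studied in \cite{CN}. When the curvature is multiplied by $\eps$ the limit equation is of first order; for this different problem we refer to \cite{CB,LS}, and to \cite{J} for a rate of convergence.

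The difficulty is to keep the slope bounded without using any derivative of $g$. In \cite{CNV} the forcing is first regularized, and the existence time of the smooth flows is bounded from below by means of a monotonicity formula, a blow-up analysis of type I and type II singularities, and a chord-arc estimate. Integral estimates on $u_x$, $u_t$ and $u_{xt}$ then give the compactness needed to remove the regularization. Slope bounds for smooth solutions can also be derived from weighted monotonicity formulas, as done in any dimension by Takasao \cite{Ta} and by Mizuno and Takasao \cite{MT}, or from Kruzhkov's doubling of variables \cite{K,AC}. These routes still go through the classical solvability of a quasilinear equation, followed by a passage to the limit. For Lipschitz forcing terms, solutions with bounded $u_t$ and $u_{xx}$ were recently obtained in \cite{FD} by an iteration with frozen diffusion coefficient.

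Our aim is to prove the result of \cite{CNV} without any of these tools. The idea is to estimate the slope \emph{last}. In Section \ref{sectrunc} we modify \eqref{eqgraph} for large slopes, and solve the modified equation by a contraction, directly for $g\in L^\infty$. Since the equation is invariant under translations in $t$ and in $u$, comparison gives a bound on $u_t$. Since there is only one space variable, the equation itself then bounds $u_{xx}$. By Taylor's formula the slope changes at most by $C\sqrt t$, so that for a definite time the modification plays no role. This gives existence in Section \ref{secgr}, where we also prove uniqueness among all weak solutions (Theorems \ref{teoex} and \ref{teocomp}).

In Section \ref{sechom} one more $L^2$ estimate yields the main result, namely the homogenization theorem (Theorem \ref{teohom}), with an error of order $\eps$. We also observe that the solutions are global in time when $1/\eps$ is a large integer.

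The bound on the existence time of closed embedded curves \cite[Theorem 2]{CNV}, on which the original proof rests, is therefore no longer needed. As it has an interest of its own, we give a short separate proof in Section \ref{secemb}.

None of the single ingredients is new. Solving a strongly monotone equation by a contraction around a linear one goes back to Zarantonello \cite{Z}, and is the basis of Campanato's method of near operators \cite{Ca}. The maximum principle for $u_t$, and its use to bound $u_{xx}$ once the slope is known to be bounded, appear in the proof of \cite[Theorem 3]{CNV}. The interpolation step is Landau's inequality \cite{La}, and Lemma \ref{lemkr} is an instance of Kruzhkov's method. What we contribute is the way in which they are combined.

\section{Existence of solutions}\label{secex}

We work on $[0,1]$ with the periodic-type boundary conditions of \cite{CNV}. That is, we fix $\alpha\in\R$, and for all the initial data and all the solutions of \eqref{eqgraph} we require $u-\alpha x$ to be a function on $\T=\R/\Z$. The purely periodic case is $\alpha=0$. A forcing term $g\in L^\infty([0,1])$ is regarded as a function on $\T$, and $\|\cdot\|$ denotes the norm of $L^2([0,1])$.

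Let $\W$ be the space of functions $w$ such that $w\in L^2([0,S],H^1(\T))$ and $w_t\in L^2([0,S],H^{-1}(\T))$ for all $S>0$. We shall use the following textbook facts.
\begin{itemize}
\item[(a)] Every $w\in\W$ is continuous in time with values in $L^2$. The functions $\|w\|^2$ and $\|w^+\|^2$ are locally absolutely continuous, with derivatives $2\langle w_t,w\rangle$ and $2\langle w_t,w^+\rangle$.
\item[(b)] If $F_0,F_1\in L^2(\T\times[0,S])$ for all $S>0$, the heat equation
\begin{equation}\label{eqheat}
w_t-w_{xx}=(F_1)_x+F_0,\qquad w(\cdot,0)=0,
\end{equation}
has a unique solution $w\in\W$.
\item[(c)] Let $k\ge0$ be an integer and $\beta\in(0,1)$. If $w$ has bounded weak derivatives $w_t,w_{xx}$ and solves $w_t=aw_{xx}+c$ on $\T\times[0,S]$, with $a,c\in C^{k+\beta,(k+\beta)/2}$ and $\inf a>0$, then $w\in C^{k+2+\beta,(k+2+\beta)/2}(\T\times[s,S])$ for all $s\in(0,S)$.
\end{itemize}
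Fact (a) is obtained by mollification, and (b) by Fourier series. Fact (c) is the interior Schauder regularity for linear equations \cite[Chapters III and IV]{LSU}. For graphs, it serves only to check that the homogenized solution is $C^\infty$.

\subsection{The truncated equation}\label{sectrunc}

Let $u_0\in\alpha x+W^{2,\infty}(\T)$, let $G>0$, and assume that $\|g\|_\infty\le G$. We set
\begin{equation}\label{eqconst}
L:=\|u_0'\|_\infty,\qquad
\lambda:=\frac1{1+(L+1)^2},\qquad
M:=\|u_0''\|_\infty+\frac{G}{\sqrt\lambda},\qquad
N:=\frac{2M}\lambda,
\end{equation}
and
\[
A(p):=\int_0^p\max\Big\{\frac1{1+\sigma^2},\lambda\Big\}\,d\sigma,
\qquad
B(p):=\min\Big\{\sqrt{1+p^2},\frac1{\sqrt\lambda}\Big\}.
\]
Then
\begin{equation}\label{eqAB}
\lambda\le A'\le1,\qquad |B'|\le1,\qquad 0<B\le1/\sqrt\lambda .
\end{equation}
For $|p|\le L+1$ we have $A(p)=\arctan p$ and $B(p)=\sqrt{1+p^2}$. Hence the equation
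\begin{equation}\label{eqtr}
u_t=\big(A(u_x)\big)_x+g(x)B(u_x)
\end{equation}
agrees with \eqref{eqgraph} as long as $|u_x|\le L+1$. A solution of \eqref{eqtr} is a function $u\in\alpha x+\W$ which satisfies it in $H^{-1}(\T)$ for a.e.\ $t>0$. Subsolutions and supersolutions are defined by the inequalities $\le$ and $\ge$, tested against nonnegative functions in $H^1(\T)$.

\begin{lemma}\label{lemex}
Equation \eqref{eqtr} has a solution with $u(\cdot,0)=u_0$.
\end{lemma}

\begin{proof}
Let $\mu:=G^2/\lambda$, and let $X$ be the Hilbert space of functions on $\T\times(0,\infty)$ with norm
\[
\|w\|_X^2:=\int_0^\infty e^{-2\mu t}\big(\|w_x\|^2+\mu\|w\|^2\big)\,dt .
\]
Testing \eqref{eqheat} with $w$ and using Young's inequality, we find
\[
\frac d{dt}\|w\|^2+\|w_x\|^2\le\|F_1\|^2+\frac1\mu\|F_0\|^2+\mu\|w\|^2 .
\]
After multiplication by $e^{-2\mu t}$ and integration in time, this gives
\begin{equation}\label{eqlin}
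\|w\|_X^2\le\int_0^\infty e^{-2\mu t}\Big(\|F_1\|^2+\frac1\mu\|F_0\|^2\Big)dt .
\end{equation}
For $z\in X$, let $\Phi(z)\in X$ be the solution of \eqref{eqheat} with
\[
F_1=A(u_0'+z_x)-z_x,\qquad F_0=g\,B(u_0'+z_x).
\]
By \eqref{eqAB} these are Lipschitz functions of $z_x$, with constants $1-\lambda$ and $G$. Applying \eqref{eqlin} to a difference, we get
\[
\|\Phi(z)-\Phi(\tilde z)\|_X^2\le\big((1-\lambda)^2+\lambda\big)\|z-\tilde z\|_X^2 .
\]
Since $0<\lambda<1$, the map $\Phi$ is a contraction. If $w$ is its fixed point, $u=u_0+w$ is the required solution.
\end{proof}

\begin{lemma}\label{lemcomp}
Let $u_1$ be a subsolution and $u_2$ a supersolution of \eqref{eqtr}. If $u_1\le u_2$ at $t=0$, then $u_1\le u_2$ for all $t\ge0$. In particular, the solution in Lemma \ref{lemex} is unique.
\end{lemma}

\begin{proof}
We subtract the two inequalities and test with $z=(u_1-u_2)^+$. By \eqref{eqAB},
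\[
\frac12\frac d{dt}\|z\|^2\le-\lambda\|z_x\|^2+G\|z\|\,\|z_x\|\le\frac{G^2}{4\lambda}\|z\|^2 .
\]
As $z(\cdot,0)=0$, Gronwall's lemma gives $z=0$.
\end{proof}

The next proposition contains all the a priori estimates that we need.

\begin{proposition}\label{proest}
The solution $u$ given by Lemma \ref{lemex} satisfies, for all $s,t\ge0$,
\begin{align}
\|u(\cdot,t)-u(\cdot,s)\|_\infty&\le M|t-s|,\label{est1}\\
\|u_{xx}(\cdot,t)\|_\infty&\le N,\label{est2}\\
\|u_x(\cdot,t)-u_x(\cdot,s)\|_\infty&\le2\sqrt{MN|t-s|}\,.\label{est3}
\end{align}
\end{proposition}

\begin{proof}
Since $|(A(u_0'))'+gB(u_0')|\le M$, the functions $u_0-Mt$ and $u_0+Mt$ are a subsolution and a supersolution. Lemma \ref{lemcomp} gives $|u(\cdot,h)-u_0|\le Mh$ for all $h>0$. We can thus compare the solution $u(x,t+h)$ with the solutions $u(x,t)\pm Mh$, and we obtain \eqref{est1}.

In particular $|u_t|\le M$, so that for a.e.\ $t$
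\[
\big|\big(A(u_x)\big)_x\big|=|u_t-gB(u_x)|\le2M .
\]
The inverse of $A$ has Lipschitz constant at most $1/\lambda$. This proves \eqref{est2} for a.e.\ $t$, and then for all $t$ because the bound is preserved by uniform limits.

Finally, let $\psi:=u(\cdot,t)-u(\cdot,s)$, so that $|\psi''|\le2N$. By Taylor's formula, for all $h>0$
\[
|\psi'(x)|\le\frac{|\psi(x+h)-\psi(x-h)|}{2h}+Nh\le\frac{M|t-s|}h+Nh .
\]
Minimizing in $h$ we get \eqref{est3}.
\end{proof}

\subsection{The graph case}\label{secgr}

We go back to \eqref{eqgraph}, for which we adopt the notion of solution of \cite{CNV}.

\begin{definition}\label{defweak}
A weak solution of \eqref{eqgraph} on $[0,S]$ is a function $u$, with $u-\alpha x\in H^1([0,S],L^2(\T))\cap L^\infty([0,S],H^1(\T))$, such that
\[
\int_0^S\!\!\int_0^1\Big(u_t\varphi+\arctan(u_x)\varphi_x-g\sqrt{1+u_x^2}\,\varphi\Big)dx\,dt=0
\qquad\forall\,\varphi\in C^1_c(\T\times(0,S)).
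\]
\end{definition}

By density, every $\varphi\in L^2([0,S],H^1(\T))$ is an admissible test function. Moreover weak solutions are continuous, as one sees by applying the inequality $\|\psi\|_\infty^2\le\|\psi\|^2+2\|\psi\|\|\psi'\|$ to $\psi=u(\cdot,t)-u(\cdot,s)$.

\begin{theorem}\label{teoex}
Let $u_0\in\alpha x+W^{2,\infty}(\T)$ and $g\in L^\infty([0,1])$, with $\|g\|_\infty\le G$. With the notation \eqref{eqconst}, let
\begin{equation}\label{eqT}
T:=\frac1{4MN}=\frac{\lambda}{8M^2}\,.
\end{equation}
Then \eqref{eqgraph} has a weak solution
\[
u\in W^{1,\infty}([0,T],L^\infty([0,1]))\cap L^\infty([0,T],W^{2,\infty}([0,1]))
\]
with initial datum $u_0$. On $[0,T]$ it satisfies \eqref{est1}--\eqref{est3} and $|u_x|\le L+1$.
\end{theorem}

\begin{proof}
Let $u$ be the solution of \eqref{eqtr} starting from $u_0$. Estimate \eqref{est3} with $s=0$ gives $|u_x|\le L+1$ for $t\le T$. Hence $u$ solves \eqref{eqgraph} on $[0,T]$, and its regularity follows from \eqref{est1} and \eqref{est2}.
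\end{proof}

Uniqueness among solutions with bounded slope follows as in Lemma \ref{lemcomp}. A small variation covers all weak solutions.

\begin{theorem}\label{teocomp}
Let $\|g\|_\infty\le G$, and let $u_1,u_2$ be weak solutions of \eqref{eqgraph} on $[0,S]$, at least one of which has bounded slope. If $u_1\le u_2$ at $t=0$, then $u_1\le u_2$ on $[0,1]\times[0,S]$. In particular, the solution in Theorem \ref{teoex} is the only weak solution with initial datum $u_0$.
\end{theorem}

\begin{proof}
Let $K$ be a bound for one of the two slopes, and let $m:=1/(1+(K+1)^2)$. If $|q|\le K$, then $|\arctan p-\arctan q|\ge m\min\{|p-q|,1\}$ for all $p\in\R$. Testing with $z=(u_1-u_2)^+$ we thus obtain
\[
\frac12\frac d{dt}\|z\|^2\le\int_0^1\Big(Gz|z_x|-m\min\{z_x^2,|z_x|\}\Big)dx .
\]
As long as $Gz\le m$, the integrand is nonpositive where $|z_x|\ge1$, and is at most $G^2z^2/(4m)$ elsewhere. Let $t_0$ be the largest time such that $z=0$ on $[0,1]\times[0,t_0]$. If $t_0<S$, by continuity $Gz\le m$ up to some later time. By Gronwall's lemma $z$ vanishes up to that time, a contradiction.
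\end{proof}

We recall that the proof of the comparison result \cite[Theorem 4]{CNV} uses, for both solutions, the estimates obtained in the existence theorem. Such solutions are covered by Theorem \ref{teocomp}.

\subsection{The embedded case}\label{secemb}

This subsection is not needed for Section \ref{sechom}. Here the curve is closed, and $g$ is smooth but depends on both variables. The comparison argument leading to \eqref{est1} is no longer available, and we control the slope by doubling the variables as in \cite{K,AC}.

\begin{lemma}\label{lemkr}
Let $f$ be smooth on $\R\times[0,t_0]$ and periodic in $x$, with $f(\cdot,0)=0$. Assume that $|f_t-af_{xx}|\le b$, where $b$ is a constant and $a$ is a function with $a\ge m>0$. Then
\[
|f|\le bt_0\qquad\text{and}\qquad|f_x|\le2b\sqrt{t_0/m}\,.
\]
\end{lemma}

\begin{proof}
The first bound is the maximum principle. Let $b'>b$, $\delta:=2\sqrt{mt_0}$, and
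\[
Z(x,y,t):=f(x,t)-f(y,t)-\frac{b'}m\Big(\delta|x-y|-\frac{|x-y|^2}2\Big),\qquad|x-y|\le\delta .
\]
We have $Z\le0$ for $t=0$ and for $x=y$, while $Z\le2bt_0-2b't_0<0$ for $|x-y|=\delta$. At a positive maximum of $Z$ we would therefore have $Z_t\ge0$, $f_{xx}(x,t)\le-b'/m$ and $f_{xx}(y,t)\ge b'/m$. This is impossible, since the last two inequalities give $Z_t\le2(b-b')<0$. Hence $Z\le0$, which implies $|f_x|\le b'\delta/m$. We conclude by letting $b'\to b$.
\end{proof}

\begin{theorem}\label{teoemb}
Let $\gamma_0$ be a smooth closed embedded curve, and let $g\in C^\infty(\R^2)\cap L^\infty(\R^2)$. The smooth evolution of $\gamma_0$ by \eqref{eqlaw} exists, and is embedded, on an interval $[0,T_0]$, where $T_0>0$ depends only on $\gamma_0$ and $\|g\|_\infty$.
\end{theorem}

\begin{proof}
We parametrize $\gamma_0$ by arclength and denote by $\nu_0,\kappa_0$ its normal and curvature. Choose $r>0$ such that $r\|\kappa_0\|_\infty\le1/2$ and $(x,z)\mapsto\gamma_0(x)+z\nu_0(x)$ is injective for $|z|\le r$. By the Frenet formulas, the curve $\gamma_0+f\nu_0$ has normal velocity $\kappa+g$ if and only if
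\begin{equation}\label{eqnormal}
f_t=\frac{f_{xx}}{J^2}+\frac{\kappa_0q^2+\kappa_0'ff_x+2\kappa_0f_x^2}{qJ^2}+\frac Jq\,g(\gamma_0+f\nu_0),
\end{equation}
where $q:=1-\kappa_0f$ and $J:=\sqrt{q^2+f_x^2}$. The tangential velocity is removed, as usual, by a reparametrization. We write \eqref{eqnormal} as $f_t=a(x,f,f_x)f_{xx}+c(x,f,f_x)$. For $|z|\le r$ and $|p|\le1$, the functions $a(x,z,p)$ and $c(x,z,p)$ are smooth and satisfy
\[
a\ge1/4,\qquad|c|\le b:=C(\gamma_0)+4\|g\|_\infty .
\]
We set $T_0:=\min\{r/(2b),\,1/(64b^2)\}$.

A quasilinear parabolic equation on the circle, with smooth coefficients and smooth initial datum, has a unique smooth solution for some positive time \cite{LSU,Lu}. Let $[0,T^*)$ be the maximal interval on which the solution with $f(\cdot,0)=0$ exists and satisfies $|f|<r$, $|f_x|<1$. Suppose that $T^*\le T_0$. Then Lemma \ref{lemkr} gives
\[
|f|\le r/2,\qquad|f_x|\le1/2\qquad\text{on }[0,T^*).
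\]
It is classical that $f$ can then be continued. We recall the argument, in which the constants are allowed to depend on the derivatives of $g$. Let $P:=\partial_t-a\partial_{xx}-(a_pf_{xx}+c_p)\partial_x$. Differentiating the equation we get
\[
Pf_t=(a_zf_{xx}+c_z)f_t,\qquad Pf_x=(a_x+a_zf_x)f_{xx}+c_x+c_zf_x .
\]
Thus $|Pf_t|\le C(1+f_{xx}^2)$ and $P(f_x^2)=2f_xPf_x-2af_{xx}^2\le C-f_{xx}^2/4$. For $K$ large, $P(Kf_x^2\pm f_t)$ is bounded from above. By the maximum principle $f_t$, and hence $f_{xx}$, is bounded on $[0,T^*)$. As in \eqref{est3}, $f_x$ is then H\"older continuous, and by repeated use of (c) $f$ extends smoothly to $t=T^*$. Restarting from $f(\cdot,T^*)$ contradicts the maximality of $T^*$. Therefore $T^*>T_0$, and the curves are embedded because $|f|<r$.
\end{proof}

\section{The homogenization limit}\label{sechom}

Let now $g\in L^\infty(\R)$ be $1$-periodic, with $\|g\|_\infty\le G$ and mean value $\bar g:=\int_0^1g\,dx$. For $\eps>0$ we consider on $[0,1]$, with the same boundary conditions as before, the equations
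\begin{align}
u_t&=\frac{u_{xx}}{1+u_x^2}+g\Big(\frac x\eps\Big)\sqrt{1+u_x^2}\,,\label{eqeps}\\
u_t&=\frac{u_{xx}}{1+u_x^2}+\bar g\,\sqrt{1+u_x^2}\,.\label{eqlim}
\end{align}
We do not require $1/\eps$ to be an integer. All the forcing terms are bounded by $G$, so the constants \eqref{eqconst} and the functions $A$, $B$ are the same for all these equations.

\begin{theorem}\label{teohom}
Let $u_0\in\alpha x+W^{2,\infty}(\T)$, and let $T>0$ be the time \eqref{eqT}, which depends only on $u_0$ and $G$. Then \eqref{eqeps} and \eqref{eqlim} have unique weak solutions $u_\eps$ and $u$ on $[0,T]$ with initial datum $u_0$, and
\begin{equation}\label{eqrate}
\sup_{t\in[0,T]}\|u_\eps-u\|^2+\int_0^T\|(u_\eps-u)_x\|^2\,dt\le C\eps^2,
\end{equation}
where $C$ depends only on $u_0$ and $G$. As $\eps\to0$, we have $u_\eps\to u$ and $(u_\eps)_x\to u_x$ uniformly on $[0,1]\times[0,T]$, and $u_\eps\to u$ weakly* in
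\[
W^{1,\infty}([0,T],L^\infty([0,1]))\cap L^\infty([0,T],W^{2,\infty}([0,1])).
\]
Moreover, $u\in C^\infty([0,1]\times(0,T])$.
\end{theorem}

\begin{proof}
By Theorems \ref{teoex} and \ref{teocomp} the solutions exist, are unique, and solve the corresponding truncated equations. Let $g_\eps(x):=g(x/\eps)$. The function $H(x):=\int_0^x(g_\eps-\bar g)\,dy$ vanishes on $\eps\Z$, so that $|H|\le2G\eps$. Hence, for all $\varphi\in H^1([0,1])$,
\begin{equation}\label{eqosc}
\int_0^1(g_\eps-\bar g)\varphi\,dx=H(1)\varphi(1)-\int_0^1H\varphi'\,dx\le2G\eps\big(\|\varphi\|+2\|\varphi'\|\big).
\end{equation}
The difference $w:=u_\eps-u$ solves
\[
w_t=\big(A(u_x+w_x)-A(u_x)\big)_x+g_\eps\big(B(u_x+w_x)-B(u_x)\big)+(g_\eps-\bar g)B(u_x).
\]
We test with $w$, and estimate the last term by \eqref{eqosc} with $\varphi=B(u_x)w$. Since $B(u_x)$ is bounded by $1/\sqrt\lambda$ and, by \eqref{est2}, is $N$-Lipschitz in $x$, we obtain
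\[
\frac12\frac d{dt}\|w\|^2+\lambda\|w_x\|^2
\le G\|w\|\,\|w_x\|+C\eps\big(\|w\|+\|w_x\|\big)
\le\frac\lambda2\|w_x\|^2+C\|w\|^2+C\eps^2 .
\]
As $w(\cdot,0)=0$, Gronwall's lemma gives \eqref{eqrate}.

By Proposition \ref{proest}, the functions $u_\eps$ and $(u_\eps)_x$ are equibounded and equicontinuous, while $(u_\eps)_t$ and $(u_\eps)_{xx}$ are equibounded. In view of \eqref{eqrate}, the former converge uniformly to $u$ and $u_x$, and the latter converge weakly* in $L^\infty$ to $u_t$ and $u_{xx}$.

Finally, by \eqref{est2} and \eqref{est3} we have $u_x\in C^{\beta,\beta/2}$ for $\beta\in(0,1)$. We regard \eqref{eqlim} as a linear equation for $u-\alpha x$, with $a=(1+u_x^2)^{-1}\ge\lambda$ and $c=\bar g\sqrt{1+u_x^2}$. By (c), if $u_x$ is of class $C^{k+\beta,(k+\beta)/2}$ for $t>0$, then it is of class $C^{k+1+\beta,(k+1+\beta)/2}$ for $t>0$. The smoothness of $u$ follows by induction on $k$.
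\end{proof}

\begin{remark}\rm
In \cite[Theorem 5]{CNV} the convergence is stated in the same space, without naming the topology. It has to be understood in the weak* sense, since convergence in norm fails unless $g$ is constant. Indeed, if $(u_\eps)_t$ and $(u_\eps)_{xx}$ converged in the $L^\infty$ norm, solving \eqref{eqeps} for $g_\eps$ would give $\|g_\eps-\bar g\|_{L^\infty([0,1])}\to0$. But this norm is equal to $\|g-\bar g\|_\infty$ for all $\eps\le1$.
\end{remark}

\begin{remark}\rm
In \cite[Section 3]{CNV} the slope of the limit is bounded by comparing $u_\eps$ with its horizontal translates, and a similar bound, leading to global existence, is expected for $u_\eps$. In layered media such a bound follows by combining that comparison with \eqref{est2}. Let $1/\eps$ be an integer, and let $u_\eps$ solve the truncated equation with forcing $g_\eps$ for all $t\ge0$. Then $u_\eps(x+\eps,t)$ is also a solution, and Lemma \ref{lemcomp} gives $|u_\eps(x+\eps,t)-u_\eps(x,t)|\le L\eps$. Every interval of length $\eps$ thus contains a point where $|(u_\eps)_x|\le L$, so that by \eqref{est2}
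\[
\|(u_\eps)_x(\cdot,t)\|_\infty\le L+N\eps\qquad\forall\,t\ge0 .
\]
For the constant forcing $\bar g$ all translations are allowed, and $|u_x|\le L$. Hence, if $\eps\le1/N$, the truncation never acts. For these values of $\eps$ the solutions are global, and Theorem \ref{teohom} holds for every finite $T$, with $C$ depending also on $T$.
\end{remark}

\end{document}
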